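# Infinitely many elliptic curves of rank five and of rank six over every number field

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that over every number field, and in particular over $\mathbb Q$, there are infinitely many elliptic curves of rank exactly $5$ and infinitely many of rank exactly $6$. The proof prescribes the local data of curves in a family with a rational point of order two.

## 1. Introduction

Given a number field $K$ and an integer $r$, are there infinitely many elliptic curves over $K$ of rank *exactly* $r$? Over $\mathbb Q$, the heuristic of Park, Poonen, Voight and Wood predicts that the answer is yes for all $r\le 20$. The high-rank constructions of Mestre and Elkies do not answer the question, because they bound the rank only from below.

**Previous results.**

* Ranks $0$ and $1$ over $\mathbb Q$ are classical. Mazur and Rubin [MR] obtained rank $0$ over every number field.
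* Zywina [Z1] obtained rank $2$ over $\mathbb Q$.
* Koymans and Pagano [KP] and Zywina [Z2] obtained rank $1$ over every number field.
* The best result I know is Zywina's [Z3]: every $r\le4$, over every number field.

There is also work of Savoie on even ranks of curves with $j=1728$ over the particular field $\mathbb Q(i)$. This account is from memory. To my knowledge, no case $r\geq5$ was known over $\mathbb Q$.

**Theorem 1.** *Let $K$ be a number field and let $r\in\{5,6\}$. There are infinitely many elliptic curves $E/K$, with pairwise distinct $j$-invariants, such that*
$$\operatorname{rank}E(K)=r\qquad\text{and}\qquad \text{Ш}(E/K)[2]=0 .$$
*They can be taken of the form $y^2=(x+\lambda)(x^2+\mu x+49\lambda^2)$ with $\lambda,\mu\in K$.*

We make no claim about $r\ge7$.

**Method and credit.** Barrios and Roy [BR] work in parameterized families with torsion and read the Kodaira types and Tamagawa numbers off the parameters. They then choose the parameters so as to prescribe these data. Similarly, we prescribe local data for a curve with a point of order two and for its $2$-isogenous curve simultaneously. The ratios of their Tamagawa numbers determine the local conditions for descent, so prescribing local data lets us control Selmer groups.

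Combining descent with prime values of polynomials goes back to Swinnerton-Dyer and to [CSS]. The pairing in §3 is in the spirit of their Condition (D). Using linear equations in primes to make such arguments unconditional is due to [HSW], and for ranks to [KP, Z2, Z3]. Lowering Selmer ranks one prime at a time appears in [CSS, MR]. Adding the ranks of twists over a biquadratic cover appears in [RS].

There are two new ingredients.

1. Theorem 5 bounds the ranks of infinitely many fibres using the kernels of a pairing between the bad fibres. A bound that only counts bad fibres can equal the generic rank only for a rational elliptic surface, where a point of order two forces rank at most $4$.
2. In §§4–5 we construct K3 surfaces of ranks $5$ and $6$ whose bad fibres all lie over rational points, and for which the finer bound is sharp.

## 2. Tools

All dimensions are over $\mathbb F_2$. Let $F$ be a field of characteristic $0$. For $a,b\in F$ put $a'=-2a$ and $b'=a^2-4b$, and assume $bb'\neq0$. The curves
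$$E:y^2=x(x^2+ax+b),\qquad E':y^2=x(x^2+a'x+b')$$
are $2$-isogenous. Repeating the construction gives the coefficients $(4a,16b)$, so the roles of $E$ and $E'$ are symmetric.

Let $\delta:E(F)\to F^\times/F^{\times2}$ be the descent homomorphism, given by $(x,y)\mapsto x$ for $x\ne0$ and $(0,0)\mapsto b$. Define $\delta'$ on $E'$ in the same way. If $E(F)$ is finitely generated, then
$$\operatorname{rank}E(F)=\dim\delta(E(F))+\dim\delta'(E'(F))-2. \tag{1}$$

Now let $F=K$ be a number field. For a place $\omega$ put $W_\omega=\delta(E(K_\omega))$ and $W'_\omega=\delta'(E'(K_\omega))$. Let $\mathrm{Sel}$ and $\mathrm{Sel}'$ be the finite groups of classes in $K^\times/K^{\times2}$ that lie in every $W_\omega$ and in every $W'_\omega$, respectively. We use the following standard facts.

* By local duality, $W_\omega$ and $W'_\omega$ are exact annihilators under the Hilbert symbol $(\ ,\ )_\omega$. At an odd prime of good reduction, both consist of the classes of even valuation.
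* Cassels' formula, in the Greenberg–Wiles form [NSW, 8.7.9], states that
$$\dim\mathrm{Sel}-\dim\mathrm{Sel}'=\sum_\omega(\dim W_\omega-1). \tag{2}$$
* By (1),
$$\operatorname{rank}E(K)\le\dim\mathrm{Sel}+\dim\mathrm{Sel}'-2. \tag{3}$$
If equality holds, both isogenies are injective on Tate–Shafarevich groups, so $\text{Ш}(E/K)[2]=0$.

**Lemma 2.** *Let $\mathfrak p$ be an odd prime at which $a$ is a unit and $m=\operatorname{ord}_{\mathfrak p}b>0$. Suppose that $m$ is odd or that $a$ is a square modulo $\mathfrak p$. Then $W_{\mathfrak p}=K_{\mathfrak p}^\times/K_{\mathfrak p}^{\times2}$ and $W'_{\mathfrak p}=1$.*

*Proof.* The discriminants are $16b^2b'$ and $256\,bb'^2$. The reductions are $y^2=x^2(x+a)$ and $y^2=x(x-a)^2$. So the Kodaira types are $\mathrm I_{2m}$ and $\mathrm I_m$, and both are split exactly when $a$ is a square modulo $\mathfrak p$.

By Tate's algorithm, the Tamagawa numbers $(c_{\mathfrak p},c'_{\mathfrak p})$ are $(2m,m)$ in the split case, and $(2,1)$ in the nonsplit case with $m$ odd. At an odd prime, $|W_{\mathfrak p}|=2c_{\mathfrak p}/c'_{\mathfrak p}$ by [Sc, Lemma 3.8]. Hence $|W_{\mathfrak p}|=4$, and duality gives $W'_{\mathfrak p}=1$. ∎

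**Lemma 3.** *The groups $W_\omega$ and $W'_\omega$ are locally constant functions of $(a,b)\in K_\omega^2$, where $bb'\ne0$.*

*Proof.* A class $d$ lies in $W_\omega$ exactly when the smooth curve $dY^2=d^2X^4+adX^2Z^2+bZ^4$ has a $K_\omega$-point. This is an open condition on $(a,b)$. So neither finite group shrinks under a small perturbation. As they are exact annihilators, neither grows. ∎

The analytic input is the following consequence of the asymptotic formula for linear patterns of primes. It is due to Green, Tao and Ziegler [GTZ] for $K=\mathbb Q$ and to Kai [Ka] in general.

**Theorem 4.** *Let $k=[K:\mathbb Q]$. Let $\psi_1,\dots,\psi_m\in\mathcal O_K[x,y]$ have degree one and pairwise nonproportional linear parts. Suppose that no prime ideal divides all values of $\prod\psi_i$ on $\mathcal O_K^2$. Let $\Omega\subset(K\otimes\mathbb R)^2$ be nonempty, bounded, open and convex. Then, for large $X$, there are $\gg X^{2k}/(\log X)^m$ points of $\mathcal O_K^2\cap X\Omega$ at which every $\psi_i$ generates a prime ideal.*

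## 3. A specialization theorem

Let $a,b\in K[u,v]$ be binary forms of degrees $2d$ and $4d$, with $d\ge1$ and $bb'\neq0$. They define curves $E_t,E'_t$ for $t=(u:v)$ outside the zeros of $bb'$. Let $R,R'\subset\mathbb P^1(\overline K)$ be the sets of zeros of $b$ and $b'$. Assume:

* **(H1)** $R$ and $R'$ are disjoint and contained in $\mathbb P^1(K)$.
* **(H2)** At every zero of $b$ of even multiplicity, the value of $a$ is a square. The same holds for $b'$ and $a'$.

Let $V$ and $V'$ be the spaces of subsets of even cardinality of $R$ and $R'$, with symmetric difference as addition. Represent points by vectors in $K^2$ and define
$$[\ ,\ ]:V\times V'\to K^\times/K^{\times2},\qquad [I,J]=\prod_{\beta\in I,\ \gamma\in J}\det(\beta,\gamma).$$
This pairing is bilinear. Since $|I|$ and $|J|$ are even, it is independent of the representatives and of the coordinate on $\mathbb P^1$. Let $N\subset V$ and $N'\subset V'$ be its left and right kernels.

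**Theorem 5.** *Under (H1) and (H2), there are infinitely many $t\in\mathbb P^1(K)$ for which the Selmer groups of $E_t,E'_t$ satisfy*
$$\dim\mathrm{Sel}\le\dim N,\qquad\dim\mathrm{Sel}'\le\dim N'.$$

*Proof.* Choose the coordinate so that $R\cup R'\subset\mathcal O_K\subset\mathbb A^1(K)$. The letters $\beta,\gamma,\rho$ denote elements of $R$, $R'$, $R\cup R'$ respectively. Put $L_\rho=u-\rho v$.

Fix a finite set $S$ of places containing the archimedean and dyadic ones. Take it large enough that $a$ has $S$-integral coefficients, and that $b(1,0)$, $b'(1,0)$ and all differences of distinct $\rho$'s are $S$-units. For $\omega\in S$, let $W^0_\omega$ be the group $W_\omega$ of the fibre at $(1,0)$.

By Chebotarev's theorem for ray class fields, there are elements $\eta,\eta'\in\mathcal O_K$ generating distinct primes outside $S$, such that both are squares at every place of $S$ and $\eta'\equiv1\pmod\eta$. By Hilbert reciprocity, $\eta$ is a square modulo $\eta'$, and every $S$-unit is a square modulo both $\eta$ and $\eta'$.

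Let $H$ be the Hilbert class field of $K$.

**Step 1: prescribing local data.** A *prescription* is a family of pairwise disjoint finite sets $A_\rho$ of primes outside $S$ with the following properties. Write $A=\bigcup A_\beta$ and $A'=\bigcup A_\gamma$.

* **(P1)** $(\eta)\in A$ and $(\eta')\in A'$. Also, $\eta$ is a square at every prime of $A'$, and $\eta'$ is a square at every prime of $A$.
* **(P2)** For each $\rho$, the primes of $A_\rho$ generate the class group, and their product is a principal ideal $(d_\rho)$.

Prescriptions exist. Indeed, $K(\sqrt\eta)$ is ramified, so it is linearly disjoint from $H$. Hence every ideal class contains infinitely many primes at which $\eta$ is a square, and likewise for $\eta'$.

A pair $(u,v)\in\mathcal O_K^2$ *realizes* the prescription if the following hold.

* **(R1)** At each $\omega\in S$, every $L_\rho(u,v)$ is a nonzero square, and $W_\omega=W^0_\omega$.
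* **(R2)** The element $v$ is a unit at each prime of $A\cup A'$. It is a nonsquare at $(\eta)$ and $(\eta')$, and a square at the others.
* **(R3)** $(L_\rho(u,v))=(d_\rho)\mathfrak P_\rho$, where the $\mathfrak P_\rho$ are distinct primes outside $S\cup A\cup A'$.

*Every prescription has realizations with infinitely many ratios $(u:v)$.* To see this, choose $(u_0,v_0)\in\mathcal O_K^2$ very close to $(1,0)$ at the finite places of $S$, satisfying (R2), and with $\operatorname{ord}_{\mathfrak p}(u_0-\rho v_0)=1$ for $\mathfrak p\in A_\rho$. Let $M$ generate a high power of the product of the finite primes in $S\cup A\cup A'$. Put
$$(u,v)=(u_0+Mx,\ v_0+My),\qquad\psi_\rho(x,y)=L_\rho(u,v)/d_\rho\in\mathcal O_K[x,y].$$
At primes dividing $M$, all values of all $\psi_\rho$ are units. At any other prime we can arrange $(u,v)\equiv(1,0)$, which again makes them units. So Theorem 4 applies.

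Take for $\Omega$ a small ball about $(1/M,0)$. For large $X$, the resulting pairs satisfy (R2), and they satisfy (R1) by Lemma 3. They satisfy (R3) unless two of the $\psi_\rho$ generate the same ideal.

That exception occurs for $O(X^k(\log X)^k)$ pairs. Indeed, two of the values determine $(x,y)$, and a nonzero integer of size $O(X)$ has $O((\log X)^k)$ associates of size $O(X)$. Finally, each ratio $(u:v)$ accounts for $O(X^k)$ pairs. This proves the assertion.

**Step 2: the Selmer groups of a realization.** Fix a realization, and write $L_\rho$ for $L_\rho(u,v)$. Put
$$P=A\cup\{\mathfrak P_\beta\}_\beta,\qquad P'=A'\cup\{\mathfrak P_\gamma\}_\gamma .$$
At a prime dividing $L_\rho$ we have
$$L_{\rho'}\equiv(\rho-\rho')v,\qquad a(u,v)\equiv v^{2d}a(\rho,1). \tag{4}$$
In particular $v$ is a unit there, by (R3). Lemma 2, its symmetric version and (H2) show that $x\in\mathrm{Sel}$ if and only if

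* $x\in W^0_\omega$ for all $\omega\in S$;
* $x$ has even valuation outside $S\cup P$;
* $x$ is a square at every prime of $P'$.

The group $\mathrm{Sel}'$ has the symmetric description. By (2),
$$\dim\mathrm{Sel}-\dim\mathrm{Sel}'=\tau+|A|-|A'|, \tag{5}$$
where $\tau$ depends on neither the prescription nor the realization.

Apply Hilbert reciprocity to $(\eta',L_\beta)$. The symbol is trivial on $S\cup A$, where $\eta'$ is a square. At $(\eta')$ it is $-1$, by (4), (R2) and the fact that $S$-units are squares there. The only other place that can contribute is $\mathfrak P_\beta$. Together with the symmetric argument, this gives
$$\eta'\text{ is a nonsquare at every }\mathfrak P_\beta,\qquad\eta\text{ is a nonsquare at every }\mathfrak P_\gamma. \tag{6}$$

Let $x\in\mathrm{Sel}$. The symbol $(x,\eta')$ is trivial away from the $\mathfrak P_\beta$. By (6) and reciprocity, the set $I$ of those $\beta$ with $\operatorname{ord}_{\mathfrak P_\beta}x$ odd has even cardinality. Thus $x$ can be written uniquely as
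$$x=\epsilon\prod_{\beta\in I}L_\beta,\qquad(\epsilon,I)\in U\times V, \tag{7}$$
where $U$ is the group of square classes with even valuation outside $S\cup A$.

**Step 3: independence of the realization.** For $(\epsilon,I)\in U\times V$ put
$$\theta_\gamma(\epsilon,I)=\epsilon\prod_{\beta\in I}(\gamma-\beta)\in U.$$
We claim that the class (7) lies in $\mathrm{Sel}$ exactly when

1. $\epsilon\in W^0_\omega$ for all $\omega\in S$;
2. for every $\gamma$, the class $\theta_\gamma$ is a square at all primes of $A_\gamma$;
3. for every $\gamma$, we have $\displaystyle\prod_{\beta\in R}\prod_{\mathfrak p\in A_\beta}(\epsilon,(\beta-\gamma)v)_{\mathfrak p}=1$.

By (R1), condition 1 is the Selmer condition on $S$. Since $|I|$ is even, (4) shows that $x$ and $\theta_\gamma$ have the same square class at each prime dividing $L_\gamma$. So condition 2 is the Selmer condition on $A'$. What remains is the requirement that $\theta_\gamma$ be a square at $\mathfrak P_\gamma$.

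Assume condition 2 and apply reciprocity to $(\theta_\gamma,L_\gamma)$. The symbol is trivial on $S$ by (R1), and on $A_\gamma$ by condition 2. At $\mathfrak p\in A_\beta$ it equals $(\epsilon,(\beta-\gamma)v)_{\mathfrak p}$. The only other place that can contribute is $\mathfrak P_\gamma$, where the symbol is $1$ exactly when $\theta_\gamma$ is a square. This proves the claim.

By (R2), conditions 1–3 depend only on the prescription. They define a subgroup $\Sigma\subset U\times V$ that is isomorphic to $\mathrm{Sel}$ for every realization. Define $\Sigma'$ symmetrically. Note that enlarging a set $A_\gamma$ changes neither $U$ nor conditions 1 and 3.

**Step 4: a minimal prescription.** Choose a prescription minimizing $\dim\Sigma+\dim\Sigma'$. We claim that every $\theta_\gamma$ is trivial on $\Sigma$.

Suppose that $\theta=\theta_\gamma(\epsilon,I)\neq1$ for some $(\epsilon,I)\in\Sigma$. We first show that $\theta$ is not a square in $H(\sqrt\eta)$. Otherwise, one of $\theta$ and $\theta\eta$ is a square in $H$. That class is a square at every prime of $A_\gamma$, by condition 2 and (P1). The Frobenius elements of these primes generate $\operatorname{Gal}(H/K)$, so the class is trivial. Since $\theta\ne1$, this forces $\theta=\eta$. But in any realization $\theta$ is a square at $\mathfrak P_\gamma$, contradicting (6).

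By Chebotarev's theorem, there is therefore a prime $\mathfrak q\notin S\cup A\cup A'$ that splits completely in $H(\sqrt\eta)$ and at which $\theta$ is a nonsquare. Adding $\mathfrak q$ to $A_\gamma$ gives a new prescription. By Step 3, $\dim\Sigma$ drops by exactly one. By (5), $\dim\Sigma'$ is unchanged. This contradicts minimality and proves the claim.

Consequently, for $(\epsilon,I)\in\Sigma$, we have $\epsilon=\prod_{\beta\in I}(\gamma-\beta)$ modulo squares for every $\gamma$. So $I$ determines $\epsilon$, and $[I,J]=1$ for all $J\in V'$. Thus $\Sigma$ embeds in $N$. By symmetry, $\Sigma'$ embeds in $N'$. The realizations of this prescription prove the theorem. ∎

## 4. Two families

Let $\mathcal F$ be the smooth projective curve over $\mathbb Q$ with affine equations
$$zw=7,\qquad p^2=1+z^2,\qquad q^2=1+w^2 .$$
It is a $(\mathbb Z/2)^2$-cover of the $z$-line branched at $\pm i$ and $\pm7i$, so it has genus one. It contains the point
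$$(z,w,p,q)=\left(\tfrac{35}{12},\tfrac{12}5,\tfrac{37}{12},\tfrac{13}5\right).$$
There are four rational points above each of $z=0,\infty,\pm\frac{35}{12},\pm\frac{12}5$, which gives $24$ points. By Mazur's theorem an elliptic curve over $\mathbb Q$ has at most $16$ rational torsion points. Hence **$\mathcal F(\mathbb Q)$ is infinite**. We fix a rational origin on $\mathcal F$.

The functions $n=z^2+w^2$, $f=pq$, $g=z+w$ and $h=z-w$ satisfy
$$f^2=n+50,\qquad g^2=n+14,\qquad h^2=n-14. \tag{8}$$

Let $e\in\{2,3\}$; the rank will be $e+3$. For $\xi=(\xi_1,\dots,\xi_e)\in\mathcal F^e$, write $n_i=n(\xi_i)$, and similarly for the other functions. Call $\xi$ *admissible* if the $n_i$ are finite, pairwise distinct, and different from $-50$ and $\pm14$.

For admissible $\xi\in\mathcal F(K)^e$, define three linear forms in $\lambda,\mu$ by
$$\ell_i=\mu+n_i\lambda\quad(i\le e),\qquad\ell_3=\lambda\quad\text{if }e=2.$$
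They are pairwise nonproportional, so they satisfy a relation $\sum\alpha_i\ell_i=0$ with all $\alpha_i\ne0$. Let $C$ be the smooth conic $\sum\alpha_iX_i^2=0$. On $C$, the equations
$$\ell_i(\lambda,\mu)=X_i^2\qquad(i=1,2,3)$$
determine $\lambda$ and $\mu$. The map $(\lambda:\mu):C\to\mathbb P^1$ has degree four and is the quotient by sign changes of the $X_i$. Put
$$a=\mu-2\lambda,\qquad b=\lambda(50\lambda-\mu),\qquad\text{so that}\qquad b'=(\mu-14\lambda)(\mu+14\lambda). \tag{9}$$

By (8), the zeros of $bb'$ on $C$ are as in the table below. Here $\varepsilon_i=\pm1$, and we set $f_3=g_3=h_3=1$ when $e=2$.

| Set | Equation | Points |
|---|---|---|
| $O_0$ | $\lambda=0$ | $(\varepsilon_1:\varepsilon_2:\varepsilon_3)$ if $e=3$; $(\varepsilon_1:\varepsilon_2:0)$ if $e=2$ |
| $O_f$ | $\mu=50\lambda$ | $(\varepsilon_1f_1:\varepsilon_2f_2:\varepsilon_3f_3)$ |
| $O_g$ | $\mu=14\lambda$ | $(\varepsilon_1g_1:\varepsilon_2g_2:\varepsilon_3g_3)$ |
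| $O_h$ | $\mu=-14\lambda$ | $(\varepsilon_1h_1:\varepsilon_2h_2:\varepsilon_3h_3)$ |

All these points are $K$-rational. In particular $C\cong\mathbb P^1$, and we may write the $X_i$ as binary quadratic forms over $K$. Then $a$ and $b$ are binary forms of degrees $4$ and $8$, with
$$R=O_0\cup O_f,\qquad R'=O_g\cup O_h .$$
So (H1) holds. All zeros are simple except, when $e=2$, the two points of $O_0$. At those points $a=\mu=X_1^2$, so (H2) holds as well.

Let $\mathcal E/K(C)$ be the generic fibre. Its $j$-invariant $256(a^2-3b)^3/(b^2b')$ has poles, so it is nonconstant.

**Proposition 6.** *For every admissible $\xi\in\mathcal F(K)^e$, we have $\operatorname{rank}\mathcal E(K(C))\ge e+3$.*

*Proof.* Let $F=K(\mu/\lambda)$, so that $K(C)=F(\sqrt{\ell_1/\ell_3},\sqrt{\ell_2/\ell_3})$. Let $\mathcal E_i/F$ be the curve with coefficients $(a/\ell_i,\ b/\ell_i^2)$.

Each $\mathcal E_i$ becomes $\mathcal E$ over $K(C)$. The curves $\mathcal E_1$ and $\mathcal E_2$ are the twists of $\mathcal E_3$ by $\ell_1/\ell_3$ and $\ell_2/\ell_3$. So the spaces $\mathcal E_i(F)\otimes\mathbb Q$ lie in three different eigenspaces of $\operatorname{Gal}(K(C)/F)$, and
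$$\operatorname{rank}\mathcal E(K(C))\ge\sum_{i=1}^3\operatorname{rank}\mathcal E_i(F).$$
These groups are finitely generated by the Lang–Néron theorem.

Let $i\le e$, and drop the index. Direct expansion gives
$$x=p^2\lambda\quad\Longrightarrow\quad x+a+\frac bx=\frac{z^2}{p^2}\,(\mu+n\lambda),$$
$$x=\frac{f-6}{f-8}\,(\mu+14\lambda)\quad\Longrightarrow\quad x+a'+\frac{b'}x=\frac{4\,(\mu+n\lambda)}{(f-6)(f-8)} .$$
Admissibility gives $f\neq0,6,8$. Moreover,
$$(f-6)(f-8)=n+98-14f=(zq-wp)^2 .$$
Thus both right-hand sides are $\ell_i$ times a square. The two values of $x/\ell_i$ are therefore abscissas of $F$-points on $\mathcal E_i$ and $\mathcal E_i'$ respectively.

The image of $\delta$ contains $\lambda/\ell_i$ and $b/\ell_i^2$. The image of $\delta'$ contains $b'/\ell_i^2$ and a constant multiple of $(\mu+14\lambda)/\ell_i$. Each pair is independent modulo squares, because the five forms $\ell_i$, $\lambda$, $50\lambda-\mu$, $\mu\pm14\lambda$ are pairwise nonproportional. By (1), $\operatorname{rank}\mathcal E_i(F)\ge2$.

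Finally let $e=2$ and $i=3$. For $x=\mu+14\lambda$ we have $x+a'+b'/x=4\lambda=4\ell_3$. So the image of $\delta'$ contains the independent classes $(\mu+14\lambda)/\lambda$ and $b'/\lambda^2$. The image of $\delta$ contains the nontrivial class $b/\lambda^2$. Hence $\operatorname{rank}\mathcal E_3(F)\ge1$.

The sum of the ranks is at least $6$ for $e=3$, and at least $5$ for $e=2$. ∎

## 5. The kernels of the pairing

**Proposition 7.** *There is an admissible $\xi\in\mathcal F(K)^e$ for which $\dim N\le e+1$ and $\dim N'\le4$.*

*Proof.* The table labels $R$ and $R'$ independently of $\xi$. We first take $\xi$ to be the generic point of $\mathcal F^e$. Each $[I,J]$ is then a square class in $K(\mathcal F^e)$, and we compute the parity of its order along three divisors.

Let $\iota$ be the automorphism $(z,w,p,q)\mapsto(w,z,q,-p)$ of $\mathcal F$. It fixes $n$ and $g$, and negates $f$ and $h$. Define
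$$D_1=\{\xi_2=\xi_1\},\qquad D_2=\{\xi_2=\iota\xi_1\}.$$
Define subsets of $R\cup R'$ by
$$Z_1=\{\varepsilon_1\ne\varepsilon_2\},\qquad Z_2=Z_1\,\triangle\,(O_f\cup O_h),\qquad Z_3=\{\varepsilon_1\neq\varepsilon_3\}.$$
When $e=2$, we use $Z_3$ only as a subset of $R'$.

**Step 1: the first two divisors.** We show that, for $j=1,2$,
$$\operatorname{ord}_{D_j}[I,J]\equiv|I\cap Z_j|\cdot|J\cap Z_j|\pmod2. \tag{10}$$

Work in the completion of $K(\mathcal F^e)$ along $D_j$. The function $n_1-n_2$ is a uniformizer, because $n$ is nonconstant and the characteristic is zero. The conic has the form
$$(X_1+cX_2)(X_1-cX_2)=\varpi X_3^2,$$
with $c\equiv1$ and $\varpi$ a uniformizer. For $e=2$, take $c=1$ and $\varpi=n_1-n_2$. For $e=3$, Hensel's lemma lets us take
$$c^2=\frac{n_1-n_3}{n_2-n_3},\qquad\varpi=-\frac{n_1-n_2}{n_2-n_3}.$$
We compute the pairing in the coordinate $T=(X_1+cX_2)/X_3$.

Consider a point of $R\cup R'$ with $X_3\ne0$, and put $x_1=X_1/X_3$, which is a unit. By the table, $X_2/X_1\equiv-1$ if the point lies in $Z_j$, and $X_2/X_1\equiv1$ otherwise. Hence
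$$T\equiv2x_1\ \text{ outside }Z_j,\qquad T/\varpi\equiv1/(2x_1)\ \text{ on }Z_j .$$
The forms $\ell_1$ and $\ell_3$ remain nonproportional on $D_j$. So $x_1^2=\ell_1/\ell_3$ has different residues on different rows of the table. It follows that, for $\beta\in R$ and $\gamma\in R'$, the difference $T(\beta)-T(\gamma)$ has order $1$ if both points lie in $Z_j$, and order $0$ otherwise.

When $e=2$ there are two further points. They are $(1:-1:0)\in Z_j$, where $T=0$, and $(1:1:0)\notin Z_j$, where $T=\infty$. With the representatives $(0,1)$ and $(1,0)$, the determinants obey the same rule. This proves (10).

**Step 2: the third divisor.** If $e=3$, let $D_3=\{\xi_3=\xi_1\}$. Exchanging the indices $2$ and $3$ shows that (10) also holds for $j=3$.

If $e=2$, let $\xi_\infty\in\mathcal F(\mathbb Q)$ be a point above $z=\infty$ at which $f/z=1$, and let $D_3=\{\xi_1=\xi_\infty\}$. Along $D_3$, the function $1/z_1$ is a uniformizer, and each of $f_1,g_1,h_1$ equals $z_1+O(1/z_1)$.

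Use the coordinate $T=(X_1+X_2)/X_3$. Let $I_0\subset R$ consist of the points $T=0$ and $T=f_1+f_2$. After normalizing $\varepsilon_3=1$, a point $\gamma\in R'$ has $T(\gamma)=\varepsilon_1g_1+\varepsilon_2g_2$ or $\varepsilon_1h_1+\varepsilon_2h_2$. So $T(\gamma)$ has order $-1$.

The difference $f_1+f_2-T(\gamma)$ has order $-1$ if $\varepsilon_1=-1$. If $\varepsilon_1=1$ it has order $0$, since $f_2\pm g_2$ and $f_2\pm h_2$ are nonzero. As $|J|$ is even,
$$\operatorname{ord}_{D_3}[I_0,J]\equiv|J\cap Z_3|\pmod2. \tag{11}$$

**Step 3: specialization.** Choose rational functions $G_{I,J}$ on $\mathcal F^e$ representing the classes $[I,J]$. A parametrization of the generic conic specializes on a dense open set. So there is a dense open set $\mathcal U$ of admissible points $\xi$ at which $G_{I,J}(\xi)$ represents the pairing for $\xi$.

Let $\mathcal G$ be the finite set of those $G_{I,J}$ that have odd order along some $D_j$. We find $\xi\in\mathcal U(K)$ at which no member of $\mathcal G$ takes a square value in $K$.

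For $\alpha\in\mathcal F^e$, consider the embedding
$$\phi_\alpha:\mathcal F\to\mathcal F^e,\qquad Q\mapsto\alpha+(Q,2Q,\dots,eQ).$$
Its image meets each $D_j$ over $\overline K$. Indeed, each intersection is a fibre of a nonzero endomorphism of $\mathcal F$. For $D_2$ this endomorphism is $2-\zeta$, where $\zeta$ is the automorphism fixing the origin that differs from $\iota$ by a translation.

Let $B$ be the reduced union of the supports of the divisors of the members of $\mathcal G$. By Kleiman's transversality theorem, for $\alpha$ in a dense open set, the image of $\phi_\alpha$ meets $\mathcal U$, and meets $B$ transversally and only at smooth points. Since $\mathcal F(K)$ is infinite, we can choose such an $\alpha$ in $\mathcal F(K)^e$.

For each $G\in\mathcal G$, the function $G\circ\phi_\alpha$ now has odd order at some point. The curve $y^2=G\circ\phi_\alpha$ is a ramified double cover of $\mathcal F$, so it has genus at least two. By Faltings' theorem it has finitely many $K$-points. Hence $\xi=\phi_\alpha(Q)$ has the required property for all but finitely many $Q\in\mathcal F(K)$.

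**Step 4: counting.** Fix such a $\xi$, and let $I\in N$. For every $J$, the function $G_{I,J}$ then has even order along each $D_j$. Each $Z_j\cap R'$ is a nonempty proper subset of $R'$, so some $J\in V'$ meets it in an odd number of points. By (10), $I$ has even intersection with each of
$$R,\quad Z_1\cap R,\quad\dots,\quad Z_e\cap R .$$
These $e+1$ subsets are linearly independent, as one reads off from the table. Since $|R|=2e+2$, we get $\dim N\le e+1$.

In the same way, by (10) and (11), every $J\in N'$ has even intersection with each of
$$R',\quad Z_1\cap R',\quad Z_2\cap R',\quad Z_3\cap R'.$$
These four subsets are linearly independent and $|R'|=8$. So $\dim N'\le4$. ∎

## 6. Proof of Theorem 1

Put $e=r-3$ and choose $\xi$ as in Proposition 7. The family (9) satisfies (H1) and (H2). By Theorem 5 and (3), there are infinitely many $t\in C(K)$ with
$$\operatorname{rank}E_t(K)\le\dim\mathrm{Sel}+\dim\mathrm{Sel}'-2\le(e+1)+4-2=r .$$

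Since the $j$-invariant is nonconstant, Silverman's specialization theorem [Si, III.11.4] shows that $\mathcal E(K(C))\to E_t(K)$ is injective for all but finitely many $t$. For those $t$, Proposition 6 gives $\operatorname{rank}E_t(K)\ge r$.

Thus infinitely many fibres have rank exactly $r$. For these fibres equality holds in (3), so $\text{Ш}(E_t/K)[2]=0$. Each $j$-invariant occurs for only finitely many $t$. Finally, replacing $x$ by $x+\lambda$ puts $E_t$ in the form
$$y^2=(x+\lambda)(x^2+\mu x+49\lambda^2).\qquad∎$$

Together with [Z3], this shows that every rank $r\le6$ occurs infinitely often over every number field.
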